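\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that anticipation breeds alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

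\begin{abstract}
We give a short proof of the flocking theorems of Shu and Tadmor for agents which attract each other through their anticipated positions, $\bx+\tau\bv$, and for the related Cucker-Smale system with matrix kernels. One argument covers both systems and the anticipation hydrodynamics: the virial identity bounds the time integral of the fluctuations by a power of the diameter, and this forces the diameter to stay bounded, uniformly in the number of agents. The conclusions are also stronger. The decay is exponential, convexity is not needed, and the admissible decay order of the attraction in the anticipation model grows from $\beta<1/3$ to $\beta<4/5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

Let $N$ agents with positions and velocities $(\bx_i,\bv_i)\in\mathbb{R}^d\times\mathbb{R}^d$ evolve according to
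\begin{equation}\tag{AT}\label{eq:AT}
\dot\bx_i=\bv_i,\qquad \dot\bv_i=-\frac1N\sum_{j}\nabla U(\bx_i^\tau-\bx_j^\tau),\qquad \bx_i^\tau:=\bx_i+\tau\bv_i .
\end{equation}
Here $U$ is a radial potential, $\nabla U(\bz):=U'(|\bz|)\bz/|\bz|$, and $\tau>0$ measures how far ahead the agents look, \cite{GTLW2017}. Shu and Tadmor \cite{ST2021} studied \eqref{eq:AT} together with the system suggested by its expansion in $\tau$,
\begin{equation}\tag{$\Phi$U}\label{eq:PU}
\dot\bx_i=\bv_i,\qquad \dot\bv_i=\frac\tau N\sum_j\Phi_{ij}(\bv_j-\bv_i)-\frac1N\sum_j\nabla U(\bx_i-\bx_j),
\end{equation}
which combines attraction with a matrix version of Cucker-Smale alignment \cite{CS2007}. They proved that both systems collapse to a single point moving with constant velocity. Our purpose is to give one elementary proof for both.

\subsection{Potentials and communication kernels}
We write $\br{r}=(1+r^2)^{1/2}$ and $\br{\bz}=\br{|\bz|}$.

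\begin{assumption}[{\bf Attractive potentials}]\label{ass:U}
The potential is $C^2$, with $U(0)=U'(0)=0$, and there are constants $a,A>0$ and $\beta\ge0$ such that
\begin{equation}\label{eq:U}
|U''(r)|\le A,\qquad U'(r)\ge a\br{r}^{-\beta}r,\qquad r\ge0.
\end{equation}
\end{assumption}
\noindent
In particular, $0\le U(r)\le Ar^2/2$. The map $\nabla U$ is odd, and it is $A$-Lipschitz because its Jacobian is symmetric with eigenvalues $U''(r)$ and $U'(r)/r$. Convex potentials with $a\br{r}^{-\beta}\le U''\le A$ satisfy \eqref{eq:U}.

\begin{assumption}[{\bf Fat-tailed kernels}]\label{ass:Phi}
The matrices $\Phi_{ij}=\Phi_{ji}$ in \eqref{eq:PU} are symmetric, and there are constants $\phi_\pm>0$ and $\gamma\ge0$ such that, along the solution,
\begin{equation}\label{eq:Phi}
\phi_-\big(\br{\bx_i-\bx_j}+\br{\bv_i-\bv_j}\big)^{-\gamma}\,\mathbb{I}\le\Phi_{ij}\le\phi_+\mathbb{I}.
\end{equation}
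\end{assumption}

\subsection{Alignment and concentration at exponential rate}
Solutions are taken to be global and locally Lipschitz in time. In both systems the mean velocity $\overline\bv$ is constant, so the mean position is $\overline\bx(t)=\overline\bx(0)+t\overline\bv$. To treat the systems together, set
\[
\by_i:=\bx_i^\tau,\quad m:=\beta\quad\text{for \eqref{eq:AT}};\qquad\quad
\by_i:=\bx_i,\quad m:=\max\{\beta,\gamma\}\quad\text{for \eqref{eq:PU}}.
\]
The energy fluctuations are
\[
E(t):=\frac1{2N}\sum_i|\bv_i-\overline\bv|^2+\frac1{2N^2}\sum_{i,j}U(|\by_i-\by_j|),
\]
and the diameter of the flock is $\Delta(t):=\max_{i,j}\big(|\bx_i-\bx_j|+|\bv_i-\bv_j|\big)$.

\begin{theorem}[{\bf Exponential alignment and concentration}]\label{thm:main}
Let $U$ satisfy Assumption \ref{ass:U}. Consider a solution of \eqref{eq:AT}, or a solution of \eqref{eq:PU} with a kernel satisfying Assumption \ref{ass:Phi}. Suppose that
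\begin{equation}\label{eq:range}
3\beta+2m<4,
\end{equation}
which for \eqref{eq:AT} means $\beta<4/5$. Then, for all $t\ge0$,
\begin{equation}\label{eq:decay}
\Delta(t)\le C,\qquad E(t)+\frac1N\sum_i\big(|\bx_i-\overline\bx|^2+|\bv_i-\overline\bv|^2\big)\le Ce^{-ct}.
\end{equation}
The constants $C,c>0$ depend only on $\tau$, the constants in the assumptions, and an upper bound for $\Delta(0)$. They do not depend on $N$ or $d$. In particular, $|\bx_i(t)-\overline\bx(t)|\to0$ and $|\bv_i(t)-\overline\bv|\to0$ exponentially fast for each $i$.
\end{theorem}

\begin{remark}[{\bf Comparison with the theorems of Shu and Tadmor}]
The bound in \cite{ST2021} is $E(t)\le Ce^{-t^{1-\eta}}$. In the numbering of the arXiv version, it is proved
\begin{itemize}
\item in Theorem 1.1, for \eqref{eq:PU} with convex $U$ and $\gamma<1$, under \eqref{eq:range}, with $\eta=\frac{2m}{4-3\beta}$;
\item in Theorem 1.2, for \eqref{eq:AT} with attractive $U$ and $\beta<1/3$, with $\eta=\frac{2\beta}{1-\beta}$.
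\end{itemize}
Both follow from \eqref{eq:decay}.\footnote{For $\eta>0$ use $t^{1-\eta}\le ct+C$. For $\eta=0$ the bound of \cite{ST2021} has to be read as $Ce^{-ct}$. Indeed, for $U=ar^2/2$ and $\Phi_{ij}=a\mathbb{I}$ both systems reduce to $\ddot\bx+a\tau\dot\bx+a\bx=0$, whose energy is of exact order $e^{-a\tau t}$ when $a\tau^2<4$.} So does Corollary 1.1 there, on the instantaneous energy of \eqref{eq:AT}, since $U(r)\le Ar^2/2$. We do not claim that \eqref{eq:range} is sharp.
\end{remark}

The proof in \cite{ST2021} treats each system separately. It first shows that the diameter grows at most like a power of $t$, and then builds a modified energy with time-dependent weights adapted to that growth. For \eqref{eq:AT} it also uses a rearrangement lemma comparing local and global means. We avoid these steps by estimating the dissipation \emph{before} the diameter. Let $R$ be, essentially, the largest diameter on a time interval $[0,T]$. There are two steps.

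\smallskip\noindent
{\bf (i)} The energy balance controls the positions in \eqref{eq:AT} and the velocities in \eqref{eq:PU}. The virial identity supplies the other half, so the time integral of the fluctuations is $O(R^m)$, whatever the value of $T$ (Lemma \ref{lem:int}).

\smallskip\noindent
{\bf (ii)} The same integral bounds the energy that a single agent can gain. This gives $R\le CR^{(3\beta+2m)/4}$, so $R$ is bounded (Lemma \ref{lem:R}). Step (i) then says that $E$ is halved in a fixed time.

\smallskip
The lemma of means is not needed because the weights in \eqref{eq:AT} are symmetric. The usual one-line spectral gap bound for a graph Laplacian, \eqref{eq:gap} below, takes its place.

The tools themselves are known. The cross term $\sum_i\by_i\cdot\bv_i$, the particle energy, and the computation \eqref{eq:dEi} of its derivative come from \cite{ST2020,ST2021}. For quadratic potentials and scalar kernels, \cite[Lemma 2.1]{ST2020} already bounds the particle energy by the total dissipation, in the spirit of Ha and Liu \cite{HL2009}. Deducing decay from a time-integrated identity is the multiplier method of Haraux and Komornik, \cite{Ko1994}. For scalar kernels, exponential decay was obtained more recently by Carrillo, Choi, Koo and Tse \cite{CCKT2025}, for uniformly convex potentials, and by Ha and Wang \cite{HW2026}, for non-convex potentials of quadratic growth and data with exponential tails. The latter work also uses a virial inequality and controls particle energies through integrable decay. Both work with quadratic confinement, which corresponds to $\beta=0$ here.

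\subsection{Anticipation hydrodynamics}
The mono-kinetic description of \eqref{eq:AT} is
\begin{equation}\label{eq:hydro}
\rho_t+\nabla\cdot(\rho\bu)=0,\qquad
\bu_t+\bu\cdot\nabla\bu=-\int\nabla U(\bx^\tau-\bz^\tau)\,\rho(t,\bz)\rd\bz\quad\text{on }\operatorname{supp}\rho,
\end{equation}
where $\bx^\tau=\bx+\tau\bu(t,\bx)$, and likewise for $\bz^\tau$. By a global smooth solution we mean that $\bu$ is $C^1$ and that its characteristics issuing from $\operatorname{supp}\rho_0$ exist for all time and transport $\rho$.

\begin{theorem}[{\bf Exponential flocking of smooth solutions}]\label{thm:hydro}
Let $U$ satisfy Assumption \ref{ass:U} with $\beta<4/5$. Let $(\rho,\bu)$ be a global smooth solution of \eqref{eq:hydro} with compactly supported $\rho_0$, mass $m_0>0$ and mean velocity $\overline\bu_0$. Then the diameter of $\operatorname{supp}\rho(t,\cdot)$ stays bounded, and
\[
\iint\Big(\frac1{2m_0}|\bu(t,\bx)-\overline\bu_0|^2+U(|\bx^\tau-\bz^\tau|)\Big)\rho(t,\bx)\rho(t,\bz)\rd\bx\rd\bz\le Ce^{-ct}.
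\]
\end{theorem}
\noindent
This improves \cite[Theorem 1.4]{ST2021}, where $\beta<1/3$, the rate is sub-exponential, and compact support is used implicitly. The local result of \cite{ST2021} on two agents with a repulsive-attractive potential is a separate matter, which we do not consider.

\section{Energy dissipation and the virial identity}\label{sec:int}

Subtracting $\overline\bx(t)$ and $\overline\bv$, we may assume that $\bx$, $\bv$, and hence $\by$ and $\dot\by$, have zero mean. The $\Phi_{ij}$ are regarded as given functions of time. From now on $C$ denotes constants with the dependence stated in Theorem \ref{thm:main}.

Write $(\bz,\bz')=\frac1N\sum_i\bz_i\cdot\bz'_i$ and $\|\bz\|^2=(\bz,\bz)$. Exchanging $i$ and $j$ shows that
\begin{equation}\label{eq:sym}
\frac1{N^2}\sum_{i,j}\bw_{ij}\cdot\bz_i=\frac1{2N^2}\sum_{i,j}\bw_{ij}\cdot(\bz_i-\bz_j)\qquad\text{whenever }\bw_{ij}=-\bw_{ji}.
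\end{equation}
In particular, $\|\bz\|^2=\frac1{2N^2}\sum_{i,j}|\bz_i-\bz_j|^2$ if $\bz$ has zero mean.

Both systems have the form
\begin{equation}\label{eq:sys}
\dot\by=\bv-\sigma\bF,\qquad\dot\bv=-\bF-\bG,\qquad\bF_i:=\frac1N\sum_j\nabla U(\by_i-\by_j).
\end{equation}
For \eqref{eq:AT}, $\sigma=\tau$ and $\bG=0$. For \eqref{eq:PU}, $\sigma=0$ and $\bG_i=\frac\tau N\sum_j\Phi_{ij}(\bv_i-\bv_j)$. By \eqref{eq:sym}, $\dot E=(\bv,\dot\bv)+(\bF,\dot\by)$ and $(\bG,\bv)\ge0$. Thus \eqref{eq:sys} gives the energy balance and the virial identity,
\begin{align}
-\dot E&=\cD:=\sigma\|\bF\|^2+(\bG,\bv)\ge0,\label{eq:energy}\\
\ddt(\by,\bv)&=\|\bv\|^2-(\bF,\by)-\sigma(\bF,\bv)-(\bG,\by).\label{eq:virial}
\end{align}

Fix $T>0$ and set
\[
R:=\max_{0\le t\le T}\max_{i,j}\big(\br{\by_i-\by_j}+\br{\bv_i-\bv_j}\big)\ge1,\qquad
\lambda:=aR^{-\beta},\qquad W(t):=\|\bv\|^2+\lambda\|\by\|^2.
\]
By \eqref{eq:U}, $U'(r)\ge\lambda r$ and $U(r)\ge\lambda r^2/2$ whenever $\br{r}\le R$. This applies to all the distances $r_{ij}=|\by_i-\by_j|$ on $[0,T]$. Therefore
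\begin{equation}\label{eq:W}
2\sqrt\lambda\,\|\by\|\,\|\bv\|\le W\le2E.
\end{equation}
Also, by \eqref{eq:sym}, $(\bF,\by)=\frac1{2N^2}\sum_{i,j}U'(r_{ij})r_{ij}\ge\lambda\|\by\|^2$. Hence $\lambda\|\by\|\le\|\bF\|$, and so
\begin{equation}\label{eq:gap}
\lambda\|\by\|^2\le(\bF,\by)\le\|\bF\|\,\|\by\|\le\lambda^{-1}\|\bF\|^2.
\end{equation}

\begin{lemma}[{\bf Time integral of the fluctuations}]\label{lem:int}
For $0\le s\le T$,
\[
\int_s^TW(t)\rd t\le CR^mE(s).
\]
\end{lemma}

\begin{proof}
We show that, with the plus sign for \eqref{eq:AT} and the minus sign for \eqref{eq:PU},
\begin{equation}\label{eq:claim}
W\le\|\bv\|^2+(\bF,\by)\le CR^m\cD\pm2\ddt(\by,\bv).
\end{equation}
The lemma follows by integration, because $\int_s^T\cD\rd t\le E(s)$ by \eqref{eq:energy}, and $|(\by,\bv)|\le CR^{\beta/2}E(s)$ on $[s,T]$ by \eqref{eq:W}. The first inequality in \eqref{eq:claim} comes from \eqref{eq:gap}. It remains to check the second.

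For \eqref{eq:AT} we have $\cD=\tau\|\bF\|^2$, so $(\bF,\by)\le CR^\beta\cD$ by \eqref{eq:gap}. Inserting $\tau(\bF,\bv)\le\frac12\|\bv\|^2+\frac\tau2\cD$ in \eqref{eq:virial} gives
\[
\|\bv\|^2\le2(\bF,\by)+\tau\cD+2\ddt(\by,\bv),
\]
and \eqref{eq:claim} follows.

For \eqref{eq:PU}, \eqref{eq:sym} gives $(\bG,\bz)=\frac\tau{2N^2}\sum_{i,j}\Phi_{ij}(\bv_i-\bv_j)\cdot(\bz_i-\bz_j)$. Taking $\bz=\bv$ and using \eqref{eq:Phi}, we find $\|\bv\|^2\le CR^\gamma\cD$. Taking $\bz=\by$ and using Cauchy-Schwarz and \eqref{eq:gap}, we find
\[
|(\bG,\by)|\le\sqrt{\tau\phi_+\cD}\,\|\by\|\le\frac12(\bF,\by)+\frac{\tau\phi_+}{2\lambda}\cD.
\]
Inserting this in \eqref{eq:virial} gives
\[
(\bF,\by)\le2\|\bv\|^2+CR^\beta\cD-2\ddt(\by,\bv),
\]
and \eqref{eq:claim} follows again.
\end{proof}

\section{A uniform $L^\infty$ bound and exponential decay}\label{sec:decay}

\begin{lemma}[{\bf The diameter stays bounded}]\label{lem:R}
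If \eqref{eq:range} holds, then $R\le C$, independently of $T$.
\end{lemma}

\begin{proof}
Consider the particle energy $E_i:=\frac12|\bv_i|^2+\frac1N\sum_jU(|\by_i-\by_j|)$. By \eqref{eq:sys} and $\sum_j\dot\by_j=0$,
\begin{equation}\label{eq:dEi}
\dot E_i=-\sigma|\bF_i|^2-\bG_i\cdot\bv_i+\frac1N\sum_j\big(\nabla U(\by_i)-\nabla U(\by_i-\by_j)\big)\cdot\dot\by_j.
\end{equation}
The first term is non-positive. The second vanishes for \eqref{eq:AT}. For \eqref{eq:PU} it is at most $\frac14\tau\phi_+\|\bv\|^2$, because completing the square gives $\Phi_{ij}(\bv_j-\bv_i)\cdot\bv_i\le\frac14\Phi_{ij}\bv_j\cdot\bv_j$. Since $\nabla U$ is $A$-Lipschitz, the third is at most $A\|\by\|\big(\|\bv\|+\sigma\|\bF\|\big)$. Hence, by \eqref{eq:W} and \eqref{eq:gap},
\[
\dot E_i\le CR^{\beta/2}W+CR^\beta\cD.
\]
Now integrate, using Lemma \ref{lem:int} and \eqref{eq:energy}. Since $\beta\le m$, and $E_i(0)$ and $E(0)$ are bounded in terms of $\Delta(0)$, we obtain
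\[
E_i(t)\le CR^{m+\beta/2},\qquad0\le t\le T.
\]
On the other hand, $\by$ has zero mean, so
\[
2E_i\ge|\bv_i|^2+\frac\lambda N\sum_j|\by_i-\by_j|^2\ge|\bv_i|^2+\lambda|\by_i|^2.
\]
Thus $|\by_i|^2+|\bv_i|^2\le CR^{m+3\beta/2}$ for all $i$ and all $t\le T$. By the definition of $R$, this gives $R\le CR^{(3\beta+2m)/4}$. Since $R$ is finite and the exponent is less than $1$, we conclude that $R\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:R} gives $\Delta(t)\le C$ and $\lambda\ge1/C$, for every $T$. Hence $E\le\frac12\|\bv\|^2+\frac A2\|\by\|^2\le CW$. Since $E$ is non-increasing, Lemma \ref{lem:int} yields a constant $K$, with the same dependence as $C$, such that
\[
(T-s)E(T)\le\int_s^TE(t)\rd t\le KE(s),\qquad0\le s\le T<\infty.
\]
Taking $T=s+2K$ gives $E(s+2K)\le\frac12E(s)$, and therefore $E(t)\le2^{1-t/(2K)}E(0)$. Finally, $\|\by\|^2+\|\bv\|^2\le CE$ by \eqref{eq:W}, and $\|\bx\|\le\|\by\|+\tau\|\bv\|$. This proves \eqref{eq:decay}.
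\end{proof}

\section{The hydrodynamic description}\label{sec:hydro}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
For $\xi\in\operatorname{supp}\rho_0$, let $\bx_\xi(t)$ be the characteristic starting at $\xi$, and let $\bv_\xi(t)=\bu(t,\bx_\xi(t))$. With the probability measure $\mathrm{d}\mu=m_0^{-1}\rho_0(\xi)\rd\xi$, the system \eqref{eq:hydro} becomes
\[
\dot\bx_\xi=\bv_\xi,\qquad\dot\bv_\xi=-\int m_0\nabla U(\bx_\xi^\tau-\bx_\zeta^\tau)\rd\mu(\zeta).
\]
This is \eqref{eq:AT} for the potential $m_0U$, with the average $\frac1N\sum_j$ replaced by $\int\mathrm{d}\mu$. The functions $\bx_\xi$, $\bv_\xi$ and their time derivatives are continuous on the compact set $[0,T]\times\operatorname{supp}\rho_0$. Hence $R$, now a maximum over that set of labels, is finite, and we may differentiate under the integral sign.

Sections \ref{sec:int} and \ref{sec:decay} use only linearity, Cauchy-Schwarz and the exchange of two indices under an average of total weight one. They therefore apply word for word, and give $R\le C$ and $E(t)\le Ce^{-ct}$. The double integral in the theorem is at most $2m_0E(t)$.
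\end{proof}

\end{document}
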